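\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
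\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tsnr}{\mathsf{SNR}}
\newcommand{\Seff}{\mathsf{SNR}_{\mathrm{eff}}}
\newcommand{\Cwi}{C_{\mathrm{WI}}}
\newcommand{\Cst}{\mathcal{C}^{\mathrm{ST}}_{\infty}}
\newcommand{\dmin}{\delta_{\min}}
\DeclareMathOperator{\vect}{vec}

\begin{document}

\title{A Short Proof That Precoded Integer-Forcing Is Within a Constant Gap of the MIMO Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integer-forcing equalization is considered for a Gaussian multiple-input multiple-output channel whose coded streams are precoded by the generating matrix of a perfect space-time code. Ordentlich and Erez proved that this scheme falls short of the white-input mutual information by a number of bits that is bounded over all channel matrices. Their theorem is derived here from the inequality of arithmetic and geometric means and from Parseval's identity for a product of sines. No minimum-distance analysis of finite constellations, water-filling, or result from the geometry of numbers is invoked. The gap obtained is smaller than the original one for every number of antennas.
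\end{abstract}

\section{Introduction}

A Gaussian multiple-input multiple-output (MIMO) channel from $M$ transmit antennas to $N$ receive antennas is described by
\begin{align}
\by=\bH\bx+\bz. \label{channel}
\end{align}
Here $\bH\in\CC^{N\times M}$, the input obeys $\mathbb{E}\|\bx\|^2\leq M\cdot\Tsnr$, and the entries of $\bz$ are independent $\mathcal{CN}(0,1)$ variables. In open-loop operation only the receiver knows $\bH$, and the benchmark is the white-input mutual information\footnote{Logarithms are binary, and $\dagger$ denotes conjugate transposition.}
\begin{align}
\Cwi=\log\det\left(\bI+\Tsnr\,\bH^{\dagger}\bH\right).\nonumber
\end{align}

\emph{Precoded integer-forcing}~\cite{de12,oe15} aims at this benchmark using only linear processing and single-stream decoders. All streams are encoded by one lattice code and then mixed by a fixed unitary matrix. An integer-forcing (IF) receiver~\cite{zneg14} decodes integer combinations of the streams and solves for the data. The main theorem of Ordentlich and Erez~\cite[Theorem~5]{oe15} states that if the unitary matrix generates a perfect space-time code with minimum determinant $\dmin$, then for every $N$ and every $\bH$ the scheme achieves all rates below $\Cwi-\Gamma$, where
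\begin{align}
\Gamma\triangleq\log\frac{1}{\dmin}+3M\log(2M^2).\label{oldgap}
\end{align}

\subsection{Our Contribution}

We give a short proof of this theorem under the same hypotheses, with $\Gamma$ replaced by the smaller constant
\begin{align}
\Gamma'\triangleq\log\frac{1}{\dmin}+M\log\left(M^3+\tfrac{3}{2}M\right).\label{newgap}
\end{align}

As in~\cite{oe15}, there are two things to show: that a certain lattice has no short nonzero vector, and that its dual therefore has a full set of short independent vectors. We simplify both.

For the first, \cite{oe15} sorts the integer vectors by their largest entry $L$ and bounds the received minimum distance of a QAM constellation for each $L$. That bound requires finding the worst channel, by a singular-vector alignment result~\cite{kw03} followed by water-filling, and is then minimized over $L$. All of this is replaced by one observation (Lemma~\ref{lem:trace}): the squared length in question is the trace of a positive semidefinite matrix whose determinant is at least $\dmin2^{\Cwi}$.

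For the second, \cite{oe15} quotes Banaszczyk's transference theorem~\cite{ban93}, which rests on tail estimates for Gaussian measures on lattices. This is the deepest ingredient of the argument, and it would remain after the first simplification. We prove what is needed directly (Lemma~\ref{lem:dual}), by computing the second moment of the spectrum of one explicit function.

Our starting point is that of~\cite{oe15}, namely the standard expression for the rate of an IF receiver (Theorem~\ref{thm:IF}). It is the only non-textbook result that we quote. The Appendix, which is optional, shows that even this citation can be avoided if the original gap $\Gamma$ is all that is wanted.

\subsection{Related Work}

The reduction of IF analysis to a transference inequality is due to Zhan \emph{et al.}~\cite{zneg14}. Bounding a faded distance by a determinant through the arithmetic-geometric mean (AM-GM) inequality is a familiar device in space-time coding. Luzzi and Vehkalahti~\cite{lv17} use it to obtain constant-gap results for multi-block lattice codes. The regularized distance to which we apply it also governs the decoders of~\cite{ecd04,je10}.

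Lemma~\ref{lem:dual} is, apart from its constant, a case of Banaszczyk's theorem. An earlier polynomial bound was obtained from Korkin-Zolotarev reduction~\cite{lls90}, and Banaszczyk's method is refined in~\cite{ms19,as19}. The idea of taking the first Dirichlet eigenfunction of a domain as a Fourier test function in packing and covering problems is Yudin's~\cite{yudin89,yudin96}, and in one dimension it goes back to Ingham's cosine window~\cite{ingham36}. Our proof is a variation on this idea. It uses a \emph{second} eigenfunction of the cube, whose transform vanishes on a prescribed hyperplane, and this yields linear independence immediately.

Later work on the compound MIMO channel includes outage bounds for IF with random precoding~\cite{de18}, and algebraic lattice schemes with a smaller gap or none~\cite{clb18}. These concern other transmission schemes. We know of no earlier proof of~\cite[Theorem~5]{oe15} besides the original one.

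\subsection{Paper Outline}

Section~\ref{sec:IF} recalls the IF rate and proves the lattice lemma. Section~\ref{sec:ST} describes the precoder and proves the trace bound. The two lemmas are combined in Section~\ref{sec:main}, and Section~\ref{sec:discussion} concludes.

\section{Performance of the Integer-Forcing Scheme}
\label{sec:IF}

\subsection{Achievable rates for IF}

Consider a channel of the form~\eqref{channel} with $m$ complex inputs and channel matrix $\bF$, and set $K=2m$. The real representations of $\bF$ and of a vector $\ba\in\CC^m$ are
\begin{align}
\tilde{\bF}=\begin{bmatrix}\mathrm{Re}\,\bF&-\mathrm{Im}\,\bF\\ \mathrm{Im}\,\bF&\mathrm{Re}\,\bF\end{bmatrix},\qquad
\tilde{\ba}=\begin{bmatrix}\mathrm{Re}\,\ba\\ \mathrm{Im}\,\ba\end{bmatrix}.\nonumber
\end{align}
Let $\bG\in\RR^{K\times K}$ be the symmetric positive definite square root of $\bI+\Tsnr\,\tilde{\bF}^T\tilde{\bF}$, so that
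\begin{align}
\|\bG\tilde{\ba}\|^2=\|\ba\|^2+\Tsnr\|\bF\ba\|^2.\label{Gnorm}
\end{align}

In the IF scheme each of the $K$ real inputs carries a dithered codeword of a common nested lattice code. The receiver picks a nonsingular integer matrix $\bA$ with rows $\ba_1^T,\ldots,\ba_K^T$. For each $k$ it forms the linear MMSE estimate of the combination of inputs with coefficients $\ba_k$, and passes it to a single-stream decoder. The mean squared error of this estimate, divided by the power of one input, is $\|\bG^{-1}\ba_k\|^2$. Accordingly, the \emph{effective SNR} is defined as
\begin{align}
\Seff\triangleq\max_{\substack{\bA\in\ZZ^{K\times K}\\ \det\bA\neq0}}\ \min_{1\leq k\leq K}\frac{1}{\|\bG^{-1}\ba_k\|^2}.\label{seff}
\end{align}

\begin{theorem}[Zhan \emph{et al.}~{\cite[Section~IV]{zneg14}}, based on~\cite{ng11}]
\label{thm:IF}
Over the channel $\bF$, the IF scheme achieves every total rate below $m\log\Seff$ bits per channel use.
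\end{theorem}

\medskip

Theorem~\ref{thm:IF} says nothing about the size of $\Seff$. Relating $\Seff$ to $\Cwi$ is the problem solved in~\cite{oe15} and below.

\subsection{Short independent vectors in the dual lattice}

The dual of a lattice $\Lambda=\bL\ZZ^K$, where $\bL\in\RR^{K\times K}$ is nonsingular, is $\Lambda^*=(\bL^T)^{-1}\ZZ^K$. With $V=|\det\bL|$, the functions $V^{-1/2}e^{2\pi i\bw^T\bx}$, $\bw\in\Lambda^*$, form an orthonormal basis of $L^2(\RR^K/\Lambda)$. This is the usual Fourier basis of $\RR^K/\ZZ^K$ after a linear change of variables.

\medskip

\begin{lemma}
\label{lem:dual}
If every nonzero vector of $\Lambda$ has norm at least $d>0$, then $\Lambda^*$ contains $K$ linearly independent vectors of squared norm at most $K(K+3)/(4d^2)$.
\end{lemma}

\medskip

\begin{proof}
Scaling $\Lambda$ by $c$ scales $\Lambda^*$ by $1/c$, so assume $d=\sqrt{K}$. It suffices to find, outside any given hyperplane through the origin, a vector $\bw\in\Lambda^*$ with $\|\bw\|^2\leq(K+3)/4$. Choose orthonormal coordinates in which the hyperplane is $\{w_1=0\}$.

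Any two points of the open cube $Q=(0,1)^K$ are less than $\sqrt{K}$ apart, so $Q$ maps injectively into $\RR^K/\Lambda$. Hence, for $g\in L^2(Q)$ extended by zero, Parseval's identity reads
\begin{align}
\sum_{\bw\in\Lambda^*}|\hat{g}(\bw)|^2=V\int_Q|g|^2,\label{parseval}
\end{align}
where $\hat{g}(\bw)\triangleq\int_Qg(\bx)e^{-2\pi i\bw^T\bx}\,d\bx$. Take
\begin{align}
f(\bx)=\sin(2\pi x_1)\prod_{k=2}^{K}\sin(\pi x_k).\nonumber
\end{align}
Since $f$ vanishes on the boundary of $Q$, integration by parts gives $\widehat{\partial_kf}(\bw)=2\pi iw_k\hat{f}(\bw)$. The ratio $\int_Q(\partial_kf)^2/\int_Qf^2$ equals $4\pi^2$ for $k=1$ and $\pi^2$ for $k\geq2$. Applying~\eqref{parseval} to $f$ and to each $\partial_kf$, we get
\begin{align}
\frac{\sum_{\bw\in\Lambda^*}\|\bw\|^2|\hat{f}(\bw)|^2}{\sum_{\bw\in\Lambda^*}|\hat{f}(\bw)|^2}
=\frac{\int_Q\|\nabla f\|^2}{4\pi^2\int_Qf^2}=\frac{K+3}{4}.\label{moment}
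\end{align}
The left side is a weighted average of $\|\bw\|^2$, so some $\bw\in\Lambda^*$ with $\hat{f}(\bw)\neq0$ has $\|\bw\|^2\leq(K+3)/4$. Because $\int_0^1\sin(2\pi x_1)\,dx_1=0$, the transform $\hat{f}$ vanishes on $\{w_1=0\}$. Thus $\bw$ lies outside the hyperplane.
\end{proof}

\section{Precoding With Perfect Space-Time Codes}
\label{sec:ST}

Write $\vect(\bX)$ for the vector of stacked columns of $\bX$, and $\|\bX\|_F$ for the Frobenius norm. A matrix $\bP\in\CC^{M^2\times M^2}$ generates the full-rate linear dispersion code
\begin{align}
\Cst=\left\{\bX\in\CC^{M\times M}:\ \vect(\bX)\in\bP(\ZZ+i\ZZ)^{M^2}\right\}.\nonumber
\end{align}

\begin{definition}[As in~\cite{oe15}]
The code $\Cst$ is \emph{perfect} if $\bP$ is unitary and
\begin{align}
\dmin\triangleq\inf_{\mathbf{0}\neq\bX\in\Cst}|\det\bX|^2>0.\nonumber
\end{align}
\end{definition}

Constructions of such codes are given in~\cite{brv05,orbv06,esk07}. Precoded IF multiplies a vector of $M^2$ coded symbols by $\bP$ and sends the product over $M$ uses of the channel~\eqref{channel}. The power is unchanged because $\bP$ is unitary. The scheme is thus ordinary IF, with $m=M^2$ and $K=2M^2$, over the aggregate channel
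\begin{align}
\bF=(\bI_M\otimes\bH)\bP.\label{aggregate}
\end{align}

The next lemma is the only place where the matrix $\bH$ is estimated.

\medskip

\begin{lemma}
\label{lem:trace}
For all $\bH\in\CC^{N\times M}$ and $\bX\in\CC^{M\times M}$,
\begin{align}
\|\bX\|_F^2+\Tsnr\|\bH\bX\|_F^2\geq M\left(|\det\bX|^2\,2^{\Cwi}\right)^{\frac1M}.\nonumber
\end{align}
\end{lemma}

\begin{proof}
The left side is the trace of the positive semidefinite matrix $\bX^{\dagger}(\bI+\Tsnr\,\bH^{\dagger}\bH)\bX$, whose determinant is $|\det\bX|^2\,2^{\Cwi}$. Apply AM-GM to its $M$ eigenvalues.
\end{proof}

\section{Main Result}
\label{sec:main}

The following theorem contains Theorems~4 and~5 of~\cite{oe15}.

\medskip

\begin{theorem}
\label{thm:main}
Let $\bP$ generate a perfect $M\times M$ code with minimum determinant $\dmin$. For every $N$ and every $\bH\in\CC^{N\times M}$, the aggregate channel~\eqref{aggregate} has
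\begin{align}
\Seff\geq\frac{\left(\dmin2^{\Cwi}\right)^{\frac1M}}{M^3+\frac32M}=2^{\frac{\Cwi-\Gamma'}{M}}.\label{mainbound}
\end{align}
Precoded IF with the matrix $\bP$ achieves every rate below $\Cwi-\Gamma'$, and in particular every rate below $\Cwi-\Gamma$.
\end{theorem}

\medskip

\begin{proof}
Let $\Lambda=\bG\ZZ^K$. A nonzero vector of $\Lambda$ has the form $\bG\tilde{\ba}$ with $\mathbf{0}\neq\ba\in(\ZZ+i\ZZ)^{M^2}$. Define the nonzero codeword $\bX\in\Cst$ by $\vect(\bX)=\bP\ba$. Then $\|\ba\|=\|\bX\|_F$ and $\bF\ba=\vect(\bH\bX)$, so~\eqref{Gnorm} and Lemma~\ref{lem:trace} give
\begin{align}
\|\bG\tilde{\ba}\|^2\geq M\left(\dmin2^{\Cwi}\right)^{\frac1M}\triangleq d^2.\nonumber
\end{align}
As $\bG$ is symmetric, $\Lambda^*=\bG^{-1}\ZZ^K$. Lemma~\ref{lem:dual}, with $K=2M^2$, therefore supplies linearly independent $\ba_1,\ldots,\ba_K\in\ZZ^K$ such that
\begin{align}
\|\bG^{-1}\ba_k\|^2\leq\frac{2M^2(2M^2+3)}{4d^2}=\frac{M^3+\frac32M}{\left(\dmin2^{\Cwi}\right)^{\frac1M}}.\nonumber
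\end{align}
Taking them as the rows of $\bA$ in~\eqref{seff} proves~\eqref{mainbound}.

By Theorem~\ref{thm:IF}, every rate below $M^2\log\Seff$ bits per $M$ uses of~\eqref{channel} is achievable. Per channel use this is $M\log\Seff\geq\Cwi-\Gamma'$. Finally, $\Gamma'<\Gamma$ because $M^3+\frac32M\leq\frac52M^3<(2M^2)^3$.
\end{proof}

\begin{example}
For the Golden code~\cite{brv05}, $M=2$ and $\dmin=1/5$, so $\Gamma'=\log5+2\log11\approx9.24$ bits. In comparison, $\Gamma\approx20.32$ bits, which is lowered to $15.24$ bits in~\cite[Example~2]{oe15} by means of~\cite{lls90}.
\end{example}

\medskip

\begin{remark}
The cube in Lemma~\ref{lem:dual} was chosen to keep the integrals trivial, and a ball gives a better constant. Let $j$ be the first positive zero of the Bessel function $J_{K/2}$. Scale so that $d=2j$, let $Q$ be the open ball of radius $j$ about the origin, and take $f(\bx)=x_1\|\bx\|^{-K/2}J_{K/2}(\|\bx\|)$. This smooth function is odd in $x_1$, vanishes on the boundary, and satisfies $-\Delta f=f$. The ratio in~\eqref{moment} becomes $1/(4\pi^2)$, so the lemma holds with $(j/\pi)^2$ in place of $K(K+3)/4$. For the Golden code, $K=8$ and $j\approx7.588$, and the gap drops to about $5.41$ bits.
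\end{remark}

\section{Discussion and Summary}
\label{sec:discussion}

The constant-gap property of precoded IF was derived from two elementary facts. The first is that the input energy and the received energy in~\eqref{Gnorm} are best bounded together. The received energy alone can be arbitrarily small when $\bH$ has rank below $M$, which is why constellation sizes enter the original analysis. The sum is governed by $\bI+\Tsnr\,\bH^{\dagger}\bH$, whose determinant is $2^{\Cwi}$ regardless of the rank of $\bH$ and of $N$.

The second is a form of the sampling theorem. If a pulse does not overlap its translates by $\Lambda$, its mean squared bandwidth can be read off from the samples of its spectrum on $\Lambda^*$. A pulse with a spectral null on a hyperplane thus exhibits a short dual vector off that hyperplane. Such vectors are the equations that the IF receiver decodes.

\appendix[Achieving the Gap $\Gamma$ Without Theorem~\ref{thm:IF}]

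The margin between $\Gamma'$ and $\Gamma$ is enough to pay for cubic shaping and for a code chosen only for its minimum distance. We include the argument for completeness. It is the standard dithered scheme of~\cite{ng11,zneg14}, with a Gilbert-Varshamov choice of a Construction~A lattice (cf.~\cite{loeliger97}).

\medskip

\begin{proposition}
Let $\bP$ be as in Theorem~\ref{thm:main}, and let $0<R<C_0-\Gamma$. There is a sequence of linear codes over a prime field, not depending on $\bH$, for which the rate of precoded IF tends to $R$ and the error probability tends to zero uniformly over all $N$ and all $\bH$ with $\Cwi\geq C_0$.
\end{proposition}

\medskip

\begin{proof}
\emph{Parameters.} Put $S=\frac{2\pi e}{3}2^{(C_0-\Gamma)/M}$, and note that $2\pi e/3<8$. Every channel under consideration has $\Seff\geq S$. For $M\geq2$ this follows from~\eqref{mainbound}, whose proof did not use Theorem~\ref{thm:IF}, since $2^{(\Gamma-\Gamma')/M}\geq\frac{16}{5}M^3>8$. For $M=1$ we have $\dmin=1$, $\Gamma=3$ and $\bG=2^{\Cwi/2}\bI$, so $\bA=\bI$ suffices.

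Let $\bA$ attain the maximum in~\eqref{seff}. Since $\det\bG=2^{M\Cwi}$, Hadamard's inequality for $\bA\bG^{-1}$ and~\eqref{mainbound} give
\begin{align}
|\det\bA|\leq2^{M\Cwi}\,\Seff^{-M^2}\leq2^{M\Gamma'}.\nonumber
\end{align}
Hence $\bA$ is invertible modulo every prime $p>2^{M\Gamma'}$.

The rate per real stream is $r=R/(2M)$, and $2^{2r}<3S/(2\pi e)$. We can therefore fix such a prime $p$ and a number $\sigma>(12S)^{-1/2}$ for which
\begin{align}
2^{2r}\cdot2\pi e\rho^2<1,\qquad\rho\triangleq2\sigma+\frac{1}{2p}.\label{choice}
\end{align}

\emph{The code.} For block length $n$, let $\ell=\lfloor nr/\log p\rfloor$ and draw $\bE$ uniformly from $\FF_p^{\ell\times n}$. A message $\bu\in\FF_p^{1\times\ell}$ has the codeword $\bu\bE/p\in\RR^n/\ZZ^n$. For $\bu\neq\mathbf{0}$ this is uniform on $p^{-1}\ZZ^n/\ZZ^n$. The probability that it lies within $2\sigma\sqrt{n}$ of zero is at most $p^{-n}$ times the number of points of $p^{-1}\ZZ^n$ of norm at most $2\sigma\sqrt{n}$. The disjoint cubes of side $1/p$ centered at these points lie in a ball of radius $\rho\sqrt{n}$. So the probability is at most the volume of this ball, which is at most $(2\pi e\rho^2)^{n/2}$. By~\eqref{choice} and a union bound over fewer than $2^{nr}$ messages, there is an $\bE$ for which the codewords of distinct messages are more than $2\sigma\sqrt{n}$ apart in $\RR^n/\ZZ^n$. Fix this $\bE$.

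\emph{The scheme.} Write $n$ uses of the aggregate channel in real form as $\tilde{\bY}=\tilde{\bF}\tilde{\bX}+\tilde{\bZ}$, scaled so that the power per input is $1/12$ and the noise variance is $1/(12\,\Tsnr)$. The $k$th row of $\tilde{\bX}$ is $\bu_k\bE/p-\bd_k$, reduced modulo $\ZZ^n$ to $[-\frac12,\frac12)^n$. The dithers $\bd_k$, which form the rows of $\bD$, are independent and uniform on this cube. The entries of $\tilde{\bX}$ are then i.i.d.\ uniform with variance $1/12$.

The receiver computes $\bB\tilde{\bY}+\bA\bD$ with the MMSE equalizer $\bB=\Tsnr\,\bA\bG^{-2}\tilde{\bF}^T$, for which $\bB\tilde{\bF}=\bA-\bA\bG^{-2}$. Modulo $\ZZ^n$, the $k$th row of the result is the codeword of the message $\sum_ja_{kj}\bu_j\bmod p$ plus the noise
\begin{align}
\bz_k=\ba_k^T\bG^{-2}\left(\Tsnr\,\tilde{\bF}^T\tilde{\bZ}-\tilde{\bX}\right).\nonumber
\end{align}
The columns of the matrix in parentheses are i.i.d.\ with zero mean and covariance $\bG^2/12$. So the entries of $\bz_k$ are i.i.d.\ with variance $s^2=\|\bG^{-1}\ba_k\|^2/12\leq1/(12S)<\sigma^2$. Each entry is a sum of independent centered Gaussian and uniform variables, so its fourth moment is at most $3s^4$. Chebyshev's inequality yields
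\begin{align}
\Pr\left(\|\bz_k\|^2>n\sigma^2\right)\leq\frac{2}{n\,(12S\sigma^2-1)^2},\nonumber
\end{align}
a bound that does not involve $\bH$. Outside these $K$ events, nearest-codeword decoding recovers all $K$ combinations, and inverting $\bA$ modulo $p$ recovers the messages. The rate per use of~\eqref{channel} is $K\ell\log p/(Mn)$, which tends to $R$.
\end{proof}

\end{document}
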